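\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\graph}{\mathcal{G}}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\autS}{\mathcal{S}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{On Supergraphs Satisfying CMSO Properties: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a sentence of counting monadic second-order logic, and let $G$ be a connected graph of maximum degree $\Delta$. De Oliveira Oliveira proved that one can decide whether some model of $\varphi$ of treewidth at most $t$ contains $G$ as a subgraph in time $f(|\varphi|,t)\cdot 2^{O(\Delta\cdot t)}\cdot |G|^{O(t)}$, with $f$ computable. We give a short proof of this theorem. Its core is a tree automaton with three rules, which distributes the vertices and edges of $G$ over the nodes of a term. The only result used without proof is the classical translation of monadic second-order logic on trees into automata.

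The automaton is correct for every graph $G$, and the hypotheses on $G$ serve only to count its states. For simple graphs, they can therefore be replaced by a bound on the number of components left after deleting at most $t+1$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Graph minor theory shows that many parameterized problems are tractable without supplying algorithms that have computable time bounds. Such algorithms can often be obtained from Courcelle's theorem \cite{Cou90}, by which properties written in counting monadic second-order logic (CMSO) can be tested in linear time on graphs of bounded treewidth. Completion problems resist this method. In these problems the property has to hold in an unknown graph that contains the input, so there is no graph at hand on which to evaluate the sentence. De Oliveira Oliveira \cite{dOO21} proved a metatheorem for this situation. In this work we give a simpler proof of it.

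\subsection{Main Result}

Following \cite{dOO21}, a \emph{$(\varphi,t)$-supergraph} of $G$ is a model of the CMSO sentence $\varphi$ that has treewidth at most $t$ and contains $G$ as a subgraph. Its size and its degrees are unrestricted. The main theorem of \cite{dOO21} says that, for connected $G$ of maximum degree $\Delta$, the existence of a $(\varphi,t)$-supergraph is decidable in time
\[
f(|\varphi|,t)\cdot 2^{O(\Delta\cdot t)}\cdot |G|^{O(t)},
\]
where $f$ is computable and $\varphi$ and $t$ are part of the input. We prove this statement in full as Theorem~\ref{thm:main}.

\subsection{Diameter Improvement Problems}

The motivating question is whether $G$ has a planar supergraph of diameter at most $d$. Planarity and bounded diameter are expressible in CMSO, and together they force treewidth $O(d)$ \cite{Epp00}. For connected $G$ the theorem therefore gives an explicit algorithm with running time $f(d)\cdot 2^{O(\Delta\cdot d)}\cdot|G|^{O(d)}$. This application and its variants are derived in \cite[Section~7]{dOO21} from the statement of the theorem, and we do not repeat them.

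\subsection{Related Work}

From \cite{dOO21} we keep the plan of building one tree automaton from $\varphi$ and another from $G$, and asking whether they accept a common term. There the plan is carried out in four steps, in addition to Courcelle's theorem.
\begin{enumerate}
\item Sub-decompositions are defined and matched with subgraphs, and the automaton for $\varphi$ is closed under them.
\item A second automaton checks five local conditions on decompositions annotated with vertices and edges of $G$. The annotation is then projected away.
\item The local conditions do not prevent a vertex of $G$ from being represented several times, so a third automaton counts vertices.
\item The local conditions, the vertex count and the connectivity of $G$ are shown to force an isomorphism with $G$.
\end{enumerate}
Our proof has none of these steps. We recognize the supergraphs of $G$ directly, which removes (1). Our states name the entire part of $G$ that remains to be found, so nothing can be found twice, which removes (2)--(4). Sections~4 and~5 of \cite{dOO21} are thus replaced by Definition~\ref{def:automaton} and the two lemmas after it.

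The ingredients have a long history. Describing a part of a graph by a small separator and the components it leaves goes back at least to Arnborg, Corneil and Proskurowski \cite{ACP87}. A connected graph of bounded degree has few such parts. Matou\v{s}ek and Thomas \cite{MT92} used this fact to find a subgraph in a \emph{given} host of bounded treewidth. Lautemann \cite{Lau90} used it to parse hyperedge replacement grammars; see also Chiang et al.\ \cite{CAB13}. Our automaton is a dynamic program of this kind. The point is to write it so that its states do not mention the host, which may then be left unknown.

These works also suggest an indirect proof: construct a grammar for the models of $\varphi$ of treewidth at most $t$ (see \cite{CE12}), close it under subgraphs, bound the width of its rules by $O(t)$, and apply the parsing theorem. We have not seen this written out, and our proof needs neither grammars nor the parsing theorem.

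Section~\ref{sec:terms} is standard material, proved for completeness. Its terms are essentially conjunctive queries with $k$ reusable variables, whose relation to treewidth is described by Dalmau, Kolaitis and Vardi \cite{DKV02}. The derivation of Courcelle's theorem by interpretation in a tree is due to Arnborg, Lagergren and Seese \cite{ALS91}.

\subsection{Proof Sketch and Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:terms} we represent graphs of bounded treewidth by terms, so that each vertex and each edge is a single node of the term. In Section~\ref{sec:supergraphs} we define an automaton that starts at the root holding all vertices and edges of $G$, divides them at each branching, and leaves each of them at one node. The set carried into a subterm is separated from the rest of $G$ by at most $t+1$ vertices, so few states are needed. The main theorem follows in Section~\ref{sec:main}. Section~\ref{sec:degree} records what the same proof gives without a degree bound.

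\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For a function $\sigma$, the function $\sigma[i\mapsto v]$ has value $v$ at $i$ and agrees with $\sigma$ elsewhere. The symbol $\bot$ is distinct from all vertices, edges and nodes.

\topic{Graphs}
Graphs are finite and may have parallel edges. Every edge has two distinct ends.\footnote{The definition in \cite{dOO21} formally admits edges with no ends, although the decompositions used there cannot represent them. To admit them in the supergraph, let each leaf labeled $(2,2)$ in Definition~\ref{def:graph} stand for one such edge.} We write $|G|=|V_G|$, and we call the members of the disjoint union $U_G=V_G\cup E_G$ the \emph{elements} of $G$. The \emph{incidence graph} $I(G)$ is the graph on $U_G$ in which each $e\in E_G$ is adjacent to its two ends. An \emph{embedding} of $G$ in $H$ is an injection $\pi\colon U_G\to U_H$ that sends vertices to vertices, and sends each edge with ends $u,v$ to an edge with ends $\pi(u),\pi(v)$. Thus $G$ embeds in $H$ exactly when $H$ is isomorphic to a supergraph of $G$.

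\topic{Treewidth}
A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. The two ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The graph has \emph{treewidth} at most $t$ if it has such a decomposition with bags of size at most $t+1$.

\topic{CMSO Logic}
CMSO formulas quantify over vertices, edges, sets of vertices and sets of edges. Their atoms express equality, membership, incidence, and $|Z|\equiv a\pmod r$ for a set variable $Z$ and constants $0\le a<r$. Formulas, including their constants, are written over a fixed finite alphabet, and $|\varphi|$ is the length of $\varphi$.

\topic{Terms}
Let $\Sigma$ be a finite set of symbols, each of arity $0$, $1$ or $2$. A \emph{term} over $\Sigma$ is a finite rooted ordered tree in which each node with $r$ children is labeled by a symbol of arity $r$. Monadic second-order (MSO) formulas on terms quantify over nodes and sets of nodes. Their atoms express equality, membership, the labels, and the first-child and second-child relations. The ancestor relation is MSO definable, being the transitive closure of the parent relation.

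\topic{Tree Automata}
A \emph{tree automaton} over $\Sigma$ has a finite set of states, some of which are \emph{root states}, and a set of \emph{transitions} $(q,a,q_1,\dots,q_r)$, where $a\in\Sigma$ has arity $r$. A \emph{run} on a term assigns a state to every node so that, at each node, its state, its label and the states of its children form a transition. The term is \emph{accepted} if some run assigns a root state to the root.

\begin{thm}[Doner \cite{Don70}, Thatcher and Wright \cite{TW68}]\label{thm:dtw}
Given $\Sigma$ and an MSO sentence $\psi$ on terms over $\Sigma$, one can compute a tree automaton that accepts exactly the terms satisfying $\psi$.
\end{thm}

We recall how to test in polynomial time whether two automata accept a common term. Mark a pair of states $(q,q')$ whenever the automata have transitions $(q,a,q_1,\dots,q_r)$ and $(q',a,q'_1,\dots,q'_r)$, with $r\geq 0$, such that all pairs $(q_j,q'_j)$ are already marked. Repeat until nothing changes. By induction, $(q,q')$ gets marked if and only if some term has runs of the two automata with $q$ and $q'$ at its root. So it suffices to check whether a pair of root states is marked.

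\section{Representing Graphs by Terms}\label{sec:terms}

In this section we encode graphs of treewidth less than $k$ by terms. A \emph{$k$-term} is a term over the alphabet with one binary symbol $\oplus$, unary symbols $\nu_i$ for $i\in[k]$, and leaf symbols $(i,j)$ for $i,j\in[k]$. Intuitively, $\nu_i$ creates a vertex named $i$, and $(i,j)$ joins the vertices currently named $i$ and $j$. For a node $p$ and $i\in[k]$, let
\[
b_p(i)=\text{the nearest proper ancestor of $p$ labeled $\nu_i$, or $\bot$ if there is none.}
\]

\begin{defi}\label{def:graph}
The graph $\graph(T)$ of a $k$-term $T$ has the unary nodes of $T$ as its vertices. Its edges are the leaves $p$ whose label $(i,j)$ is such that $b_p(i)$ and $b_p(j)$ are two distinct nodes. These two nodes are the ends of $p$.
\end{defi}

For example, the graph of $\nu_1\nu_2\bigl((1,2)\oplus\nu_1(1,2)\bigr)$ is a path on three vertices. A leaf labeled $(1,1)$ contributes nothing.

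\begin{lem}\label{lem:treewidth}
A graph has treewidth at most $k-1$ if and only if it is isomorphic to $\graph(T)$ for some $k$-term $T$.
\end{lem}

\begin{proof}
Given $T$, assign to each node $p$ the bag $\{b_p(1),\dots,b_p(k)\}\setminus\{\bot\}$. The ends of an edge $p$ lie in the bag of $p$. The nodes whose bags contain a vertex $v$ form a subtree rooted at the child of $v$. So this is a tree decomposition of $\graph(T)$ with bags of size at most $k$.

Conversely, take a rooted tree decomposition of a graph $H$ with bags of size at most $k$. Say that a vertex is \emph{introduced} at the highest node whose bag contains it. Going down the tree, give each vertex $v$, when it is introduced, a name $c(v)\in[k]$ not yet used in that bag. Then the names within each bag are distinct. Assign each edge to one node whose bag contains its ends.

Going up the tree, build a term $T_x$ for each node $x$. First combine by $\oplus$ the terms of the children of $x$, a leaf $(1,1)$, and a leaf $(c(u),c(v))$ for each edge with ends $u,v$ assigned to $x$. Then put on top one node $\nu_{c(v)}$ for each vertex $v$ introduced at $x$. The term $T$ of the root has exactly one unary node for each vertex of $H$. Let $p$ be the leaf of an edge assigned to $x$, and let $v$ be an end of this edge. Then $v$ lies in every bag on the path from its introduction down to $x$, so no other vertex named $c(v)$ is introduced on this path. Hence $b_p(c(v))$ is the node of $v$, and $\graph(T)$ is isomorphic to $H$.
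\end{proof}

Since the elements of $\graph(T)$ are nodes of $T$, a sentence about $\graph(T)$ can be read as a sentence about $T$. This gives the form of Courcelle's theorem that we need.

\begin{lem}\label{lem:logic}
Given a CMSO sentence $\varphi$ and $k\ge1$, one can compute a tree automaton $\autA(\varphi,k)$ that accepts a $k$-term $T$ if and only if $\graph(T)\models\varphi$.
\end{lem}

\begin{proof}
For each $i$, the relation $v=b_p(i)$ is definable from the labels and the ancestor relation. So the vertex set, the edge set and the incidence relation of $\graph(T)$ are MSO definable in $T$. To express $|Z|\equiv a\pmod r$, use $r$ set variables to assign a residue to each node. Require that the root gets $a$, and that each node gets the sum of the residues of its children, plus one if it belongs to $Z$. Substitute these formulas into $\varphi$, restrict each quantifier to vertices or edges according to its sort, and apply Theorem~\ref{thm:dtw}.
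\end{proof}

\section{Representing All Supergraphs of a Given Graph}\label{sec:supergraphs}

In this section we construct a small automaton for the $k$-terms whose graphs contain $G$. Its state at a node is a pair $(\sigma,X)$. Intuitively, $\sigma(i)$ is the vertex of $G$ currently named $i$, if any, and $X$ is the set of elements of $G$ to be placed in the subterm at that node.

For $\sigma\colon[k]\to V_G\cup\{\bot\}$, let $I(G)-\sigma$ be obtained from $I(G)$ by deleting the vertices that occur as values of $\sigma$. Note that every $e\in E_G$ remains a vertex of $I(G)-\sigma$.

\begin{defi}\label{def:automaton}
The states of the automaton $\autS(G,k)$ are the pairs $(\sigma,X)$ such that $\sigma\colon[k]\to V_G\cup\{\bot\}$ and $X\subseteq U_G$ is a union, possibly empty, of components of $I(G)-\sigma$. The only root state has $\sigma$ constantly $\bot$ and $X=U_G$. The transitions are all those between states that obey the following rules, for a node in state $(\sigma,X)$.
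\begin{enumerate}
\item[\textbf{R1.}] If the label is $\oplus$, the children have states $(\sigma,X_1)$ and $(\sigma,X_2)$, where $X$ is the disjoint union of $X_1$ and $X_2$.
\item[\textbf{R2.}] If the label is $\nu_i$, the child has state $(\sigma[i\mapsto v],\,X\setminus\{v\})$ for some $v\in(X\cap V_G)\cup\{\bot\}$.
\item[\textbf{R3.}] If the label is $(i,j)$, then $X=\emptyset$, or $X=\{e\}$ for an edge $e$ with ends $\sigma(i)$ and $\sigma(j)$.
\end{enumerate}
\end{defi}

The choices $v=\bot$ in \textbf{R2} and $X=\emptyset$ in \textbf{R3} account for the vertices and edges that the supergraph adds to $G$.

\begin{lem}\label{lem:correct}
For every graph $G$, the automaton $\autS(G,k)$ accepts a $k$-term $T$ if and only if $G$ embeds in $\graph(T)$.
\end{lem}

\begin{proof}
Let $p\mapsto(\sigma_p,X_p)$ be an accepting run. The set at the root is $U_G$, and the sets at the children of a node $p$ are disjoint subsets of $X_p$. So for each $x\in U_G$, the nodes $p$ with $x\in X_p$ form a path descending from the root. Let $\pi(x)$ be its last node. No such path ends at a binary node. Only the path of the vertex chosen in \textbf{R2} can end at a unary node, and only the path of the edge in \textbf{R3} can end at a leaf. Hence $\pi$ is injective, and it sends vertices to unary nodes and edges to leaves.

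Let $e\in E_G$, and let the leaf $p=\pi(e)$ have label $(i,j)$. By \textbf{R3}, the ends of $e$ are $u=\sigma_p(i)$ and $v=\sigma_p(j)$. On the way from the root to $p$, the $i$-th value of $\sigma$ starts as $\bot$ and is overwritten exactly at the nodes labeled $\nu_i$. So $u$ was chosen at $b_p(i)$, that is, $\pi(u)=b_p(i)$. Likewise $\pi(v)=b_p(j)$. Thus $p$ is an edge of $\graph(T)$ with ends $\pi(u)$ and $\pi(v)$, and $\pi$ is an embedding.

For the converse we may assume that $G$ is a subgraph of $\graph(T)$, so that its elements are nodes of $T$. Let $X_p$ be the set of elements of $G$ in the subterm rooted at $p$. Let $\sigma_p(i)=b_p(i)$ if $b_p(i)\in V_G$, and $\sigma_p(i)=\bot$ otherwise. The root receives the root state, and \textbf{R1}--\textbf{R3} hold by construction. In \textbf{R2} we take $v=p$ if $p\in V_G$, and $v=\bot$ otherwise.

It remains to check that each $(\sigma_p,X_p)$ is a state. The vertices occurring in $\sigma_p$ are proper ancestors of $p$, so they are not in $X_p$. Suppose that $v$ is an end of $e\in E_G$ and that exactly one of $v,e$ is in $X_p$. We have $v=b_e(i)$ for some $i$, so $v$ is an ancestor of $e$. Hence $e\in X_p$, and $p$ lies on the path from $v$ to $e$, strictly below $v$. It follows that $v=b_p(i)=\sigma_p(i)$. So no edge of $I(G)-\sigma_p$ leaves $X_p$, and $X_p$ is a union of components of this graph.
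\end{proof}

The next lemma is the only place where connectivity and the degree bound are used.

\begin{lem}\label{lem:count}
If $G$ is connected, with $n\geq1$ vertices and maximum degree at most $\Delta$, then $\autS(G,k)$ can be constructed in time $2^{O(\Delta\cdot k)}\cdot(n+1)^{O(k)}$.
\end{lem}

\begin{proof}
There are $(n+1)^k$ maps $\sigma$. The graph $I(G)$ is connected. So if $\sigma$ deletes nothing, there is one component. Otherwise every component of $I(G)-\sigma$ contains a neighbor of a deleted vertex, and there are at most $\Delta k$ such neighbors. Hence there are at most $(n+1)^k\cdot2^{\Delta k+1}$ states, and we list them by computing the components for each $\sigma$. We list the transitions by testing \textbf{R1}--\textbf{R3} on every symbol and every tuple of at most three states. Each test takes time polynomial in $k$ and $|U_G|\le n+\Delta n$.
\end{proof}

\section{$(\varphi,t)$-Supergraphs}\label{sec:main}

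We now combine the two automata.

\begin{thm}[Main Theorem; de Oliveira Oliveira \cite{dOO21}]\label{thm:main}
For some computable function $f$, a single algorithm solves the following problem in time $f(|\varphi|,t)\cdot2^{O(\Delta\cdot t)}\cdot|G|^{O(t)}$. Given a CMSO sentence $\varphi$, an integer $t\ge1$ and a connected graph $G$ of maximum degree $\Delta$, decide whether $G$ has a $(\varphi,t)$-supergraph.
\end{thm}

\begin{proof}
Let $k=t+1$. By Lemma~\ref{lem:treewidth}, $G$ has a $(\varphi,t)$-supergraph if and only if there is a $k$-term $T$ such that $\graph(T)\models\varphi$ and $G$ embeds in $\graph(T)$. By Lemmas~\ref{lem:logic} and~\ref{lem:correct}, this holds if and only if $\autA(\varphi,k)$ and $\autS(G,k)$ accept a common term. The algorithm builds both automata and runs the marking procedure of Section~\ref{sec:prelim}.

There are finitely many sentences of each length, so the time to build $\autA(\varphi,k)$ is bounded by a computable function of $|\varphi|$ and $t$. By Lemma~\ref{lem:count}, the time to build $\autS(G,k)$ is $2^{O(t)}\cdot2^{O(\Delta\cdot t)}\cdot|G|^{O(t)}$. The marking procedure takes time polynomial in these two quantities, which gives the stated bound.
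\end{proof}

\section{Graphs of Unbounded Degree}\label{sec:degree}

Since Lemma~\ref{lem:correct} assumes nothing about $G$, the same algorithm is correct on all graphs. Its running time depends on how many components a small separator can leave. Conditions of this kind appear in \cite{Lau90} for parsing and in \cite{HN07} for subgraph isomorphism.

\begin{cor}
Let $G$ be a simple graph, not necessarily connected, such that $G-S$ has at most $c$ components for every $S\subseteq V_G$ with $|S|\le t+1$. Then the algorithm above decides whether $G$ has a $(\varphi,t)$-supergraph in time $g(|\varphi|,t)\cdot2^{O(c)}\cdot|G|^{O(t)}$, where $g$ is a fixed computable function.
\end{cor}

\begin{proof}
The graph $I(G)-S$ has one component for each component of $G-S$, and one for each edge with both ends in $S$. So $\autS(G,k)$, with $k=t+1$, has at most $(|G|+1)^k\cdot2^{c+k^2}$ states. Use this count, and $|U_G|\le|G|^2$, in the proofs of Lemma~\ref{lem:count} and Theorem~\ref{thm:main}.
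\end{proof}

For instance, if the simple graph $G$ has a Hamiltonian path, then we may take $c=t+2$, whatever the degrees of $G$.

\end{document}
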